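# A short proof that dimensional reduction gives the equivariant Chern character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoffel proved that, for a finite group acting on a manifold, the dimensional reduction of super holonomy is the delocalized equivariant Chern character. He also identified concordance classes of the reduced field theories with delocalized cohomology. We prove the whole theorem, including the well-definedness of the maps in it, from two one-line identities and one explicit isomorphism. We use no theory of group actions on stacks, no classification of supercircles, and no earlier theorem on field theories or super parallel transport.

## 1. The theorem and earlier work

Let a finite group $G$ act on the right on a manifold $X$, not necessarily compact. Put $\mathfrak X=X/\!/G$ and $\hat X=\coprod_{g\in G}X^g$. An element $h\in G$ acts on $\hat X$ by $(g,x)\mapsto(h^{-1}gh,xh)$. The remaining notation is recalled in §2.

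**Theorem** (Stoffel [S1, Theorem 1]). *There is a natural bijection*
$$0|1\text{-EFT}(\Lambda\mathfrak X)\cong\Omega^{\rm ev}_{\rm cl}(\hat X)^G,$$
*and taking cohomology classes induces a bijection*
$$0|1\text{-EFT}(\Lambda\mathfrak X)/\text{concordance}\ \cong\ H^{\rm ev}_G(\hat X;\mathbb C).$$
*If $V\in\mathrm{Vect}^\nabla(\mathfrak X)$ has curvature $F$, then $\operatorname{red}(Z_V)$ corresponds to the form equal to $\operatorname{str}(g\,e^F)$ on $X^g$. Its class is $\operatorname{ch}_G(V)$, so the following diagram commutes:*
$$
\begin{array}{ccccc}
\mathrm{Vect}^\nabla(\mathfrak X)&\xrightarrow{\ Z\ }&C^\infty(\mathfrak K(\mathfrak X))&\xrightarrow{\ \rm red\ }&0|1\text{-EFT}(\Lambda\mathfrak X)\\
\downarrow&&&&\downarrow\\
K^0_G(X)&&\xrightarrow{\qquad\operatorname{ch}_G\qquad}&&H^{\rm ev}_G(\hat X;\mathbb C).
\end{array}
$$

### Earlier work

For trivial $G$, the two bijections are due to Hohnhold, Kreck, Stolz and Teichner [HKST]. Dumitrescu constructed super parallel transport [D1]. Han obtained the Chern character from it [H], and Dumitrescu extended this to superconnections [D2].

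Stoffel's proof imports theorems from [HKST], [D1] and [D2]. It also uses two auxiliary moduli stacks, a description of quotients of stacks as 2-colimits, and a classification of Euclidean supercircles. His extension to twisted orbifolds [S2] builds on the same constructions.

Berwick-Evans and Han [BH] compute super holonomy on constant loops for compact Lie groups. Berwick-Evans [B1, B2, B3] obtains Chern characters and cocycle models from constant superpaths and superloops, avoiding stacks in [B2]. These works do not treat Stoffel's reduction map to $0|1\text{-EFT}(\Lambda\mathfrak X)$. The only proofs of the full theorem that I know are those of [S1, S2].

### What is new

The theorem is Stoffel's. The contribution here is the proof, which makes three simplifications.

1. **Reduction needs no functor between moduli stacks.** Functions see only whether objects are isomorphic, so one explicit isomorphism suffices. This removes the auxiliary stacks, their coherence data and the 2-colimits [S1, §§3.1–3.3, Appendix A]. It also avoids a flaw in the construction of that functor (see §4).
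2. **The partition function is the trace of the monodromy of a local system.** It is therefore invariant by construction. This removes the classification of supercircles, the reparametrization and gluing theorem for transport, and the invariance argument based on them [S1, §4.2, Appendix B].
3. **Two identities, each used twice, replace the imported theorems.** Taylor's formula (4) classifies the field theories and also gives the connection along a constant superloop. The gauge identity (5) constructs parallel sections in general and also computes them on constant superloops.

The individual ingredients have precedents. The first use of (4) is the idea of [HKST]. Identity (5) condenses the component calculation of [D1, D2] by passing to Wess–Zumino gauge, which [BH, §3.2] uses to normalize constant connections. The mapping tori $K(g,y)$ below appear in [S1, §3.4], [B1] and [BH].

Beyond basic supermanifold language [DM], we use only:

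- existence of fundamental solutions of linear ODEs, depending smoothly on parameters;
- the de Rham theorem and the Chern–Weil formula for the ordinary Chern character;
- the standard identification $H^*_G(Y;\mathbb C)=H^*(Y;\mathbb C)^G$ for finite $G$.

## 2. Definitions

These are the definitions of [S1], written out for a global quotient. Functions and forms are complex-valued. Formulas use the functor of points and suppress the parameter supermanifold $S$.

**Maps to $\mathfrak X$.** A map $M\to\mathfrak X$ is a principal $G$-bundle $Q\to M$ with an equivariant map $f\colon Q\to X$. A map $M\to\Lambda\mathfrak X$ has in addition an automorphism $\alpha$ of $Q$ with $f\alpha=f$.

An object $V\in\mathrm{Vect}^\nabla(\mathfrak X)$ is an equivariant $\mathbb Z/2$-graded complex vector bundle on $X$ with an invariant, grading-preserving connection. Its pullback to $Q$ is the equivariant bundle $f^*V$, so its pullback to $M=Q/G$ is $(f^*V)/G$.

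**Euclidean families.** A Euclidean family of dimension $0|1$ or $1|1$ is a fibre bundle over $S$ with fibrewise charts whose transition maps are, respectively,
$$\varphi(\theta)=\eta+\varepsilon\theta,\qquad \Phi(t,\theta)=(r+t+\varepsilon\eta\theta,\ \eta+\varepsilon\theta).\tag{1}$$
Here $\varepsilon=\pm1$, and $r,\eta$ are real functions on $S$, with $r$ even and $\eta$ odd. Isometries are isomorphisms locally of the form (1). The maps $\Phi$ preserve the direction of $t$, and they preserve
$$D=\partial_\theta-\theta\partial_t$$
up to the sign $\varepsilon$.

Let $\mathfrak B(\Lambda\mathfrak X)$ be the stack of Euclidean $0|1$-families with connected fibres and a map to $\Lambda\mathfrak X$. Let $\mathfrak K(\mathfrak X)$ be the stack of Euclidean $1|1$-families with closed connected fibres and a map to $\mathfrak X$.

**Field theories.** A *function* on a stack assigns an element of $C^\infty(S)$ to each object over $S$, compatibly with isomorphisms and base change. By definition,
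$$0|1\text{-EFT}(\Lambda\mathfrak X)=C^\infty(\mathfrak B(\Lambda\mathfrak X)).$$
Two theories are *concordant* if some theory over $\Lambda\mathfrak X\times\mathbb R$ agrees with the pullback of the first over $(-\infty,0)$ and of the second over $(1,\infty)$.

**Reduction.** An element $g\in G$ and a map $y\colon S\times\mathbb R^{0|1}\to X^g$ determine two objects.

- $B(g,y)\in\mathfrak B(\Lambda\mathfrak X)$ is the family $S\times\mathbb R^{0|1}$ with the trivial $G$-bundle, $f(\theta,k)=y(\theta)k$ and $\alpha(\theta,k)=(\theta,gk)$.
- $K(g,y)\in\mathfrak K(\mathfrak X)$ is its mapping torus. This is the family $S\times\mathbb R^{1|1}/\mathbb Z$ with
$$Q=\frac{S\times\mathbb R^{1|1}\times G}{(t,\theta,k)\sim(t+1,\theta,gk)},\qquad f(t,\theta,k)=y(\theta)k.$$

The reduction of $z\in C^\infty(\mathfrak K(\mathfrak X))$ is specified by
$$\operatorname{red}(z)\big(B(g,y)\big)=z\big(K(g,y)\big).\tag{2}$$
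Section 4 matches (2) with the pull–push notation of [S1].

**The partition function.** A section $s$ of the pullback of $V$ to a Euclidean $1|1$-family is *parallel* if $\nabla_Ds=0$. On a family $(S\times\mathbb R^{1|1})/\mathbb Zl$ of length $l\colon S\to\mathbb R^{1|1}_{>0}$, the value of $Z_V$ is prescribed to be the supertrace of the transport $s(0)\mapsto s(l)$. Here $s$ ranges over parallel sections on $S\times\mathbb R^{1|1}$.

**The Chern character** [BC]. On $V|_{X^g}$, write $g$ for the endomorphism $v\mapsto vg$. It has finite order, so $V|_{X^g}$ is the sum of its eigenbundles $V_\lambda$. The component of $\operatorname{ch}_G(V)$ on $X^g$ is $\sum_\lambda\lambda\operatorname{ch}(V_\lambda)$. As in [S1, §4.3], $\operatorname{ch}$ is normalized to be the class of $\operatorname{str}e^{\nabla^2}$.

## 3. Proof

Both $Z_V$ and $\operatorname{ch}_G(V)$ are differences of contributions from the even and odd parts of $V$. We may therefore assume that $V$ is purely even and use ordinary traces.

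### Step 1. Field theories are forms

Take an object of $\mathfrak B(\Lambda\mathfrak X)$. Locally on $S$, choose a Euclidean chart and a section $q$ of $Q$. Then $\alpha(q)=qg$, where $g$ is constant after shrinking $S$. The map $y=f\circ q$ satisfies $yg=y$, so it takes values in $X^g$. Thus the object is locally isomorphic to $B(g,y)$.

Changing the chart by $\varphi$ and the section to $qh$ replaces $(g,y)$ by $(h^{-1}gh,(y\circ\varphi)h)$. Locally these are the only possible changes. Since functions on $S$ glue, a field theory is the same as a rule $E(g,y)\in C^\infty(S)$, natural in $S$, such that
$$E\big(h^{-1}gh,(y\circ\varphi)h\big)=E(g,y)\qquad\text{for all }h,\varphi.\tag{3}$$

In coordinates on $X^g$, write $y=x+\theta\xi$, with $x^i$ even and $\xi^i$ odd functions on $S$. The $\xi^i$ transform like the $dx^i$, so $(x,\xi)$ is an $S$-point of $\Pi TX^g$. By Yoneda's lemma, a natural rule $E$ is a function on $\Pi T\hat X$. This is a differential form $\omega=\sum_I\omega_I\,dx^I$ on $\hat X$, and
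$$E(g,x+\theta\xi)=\omega(x,\xi):=\sum_I\omega_I(x)\,\xi^I.$$

Precomposing with $\varphi$ sends $(x,\xi)$ to $(x+\eta\xi,\varepsilon\xi)$. Since $\eta^2=0$, Taylor's formula gives, for every form $\omega$,
$$\boxed{\ \omega(x+\eta\xi,\xi)=\omega(x,\xi)+\eta\,(d\omega)(x,\xi).\ }\tag{4}$$
So invariance under all $\eta$ says that $\omega$ is closed. Invariance under $\varepsilon=-1$ says that it is even, and invariance under all $h$ says that it is $G$-invariant. This proves the first bijection, naturally in $X$.

### Step 2. Reduction is well defined

The map
$$(t,\theta,k)\longmapsto(t+\varepsilon\eta\theta,\ \eta+\varepsilon\theta,\ hk)$$
is an isomorphism $K\big(h^{-1}gh,(y\circ\varphi)h\big)\to K(g,y)$. Indeed, it is $G$-equivariant and covers an isometry of the form (1). It respects the identifications because $h(h^{-1}gh)k=g(hk)$. Both maps to $X$ send the point to $y(\varphi(\theta))hk$.

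Hence the rule $E(g,y)=z(K(g,y))$, which is natural in $S$, satisfies (3). By Step 1, formula (2) defines a unique field theory.

### Step 3. The partition function is well defined

Take an object of $\mathfrak K(\mathfrak X)$. Shrinking $S$, work in a chart $S\times I\times\mathbb R^{0|1}$, with $I$ an interval, on which the pullback of $V$ is trivial. Then
$$\nabla_D=D+a+\theta b,$$
where $a$ and $b$ are matrices of odd and even functions on $S\times I$, respectively.

If $u$ is a matrix independent of $\theta$, then
$$D\big((1-\theta a)u\big)=-au-\theta\,\partial_tu,\qquad (a+\theta b)(1-\theta a)u=au+\theta(b+a^2)u.$$
Adding these gives
$$\boxed{\ \nabla_D\big((1-\theta a)u\big)=\theta\,(b+a^2-\partial_t)\,u.\ }\tag{5}$$

Let $u$ be an even fundamental solution of $\partial_tu=(b+a^2)u$. It exists because expanding in the odd coordinates of $S$ turns this equation into a finite system of ordinary linear ODEs. By (5), $U=(1-\theta a)u$ is a parallel frame.

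Every section is $Uc$ for a unique column $c=c_0+\theta c_1$, and
$$\nabla_D(Uc)=U\,Dc=U(c_1-\theta\,\partial_tc_0).$$
So the parallel sections are exactly the $Uc$ with $c$ a function on $S$ alone.

It follows that, along the oriented circle over a point $p\in S$, germs of parallel sections form a local system of free modules over the ring $C^\infty_{S,p}$ of germs at $p$. Define the germ of $Z_V$ at $p$ to be the trace of its monodromy.

These germs form a function on $S$. To see this, cover the circle by finitely many charts as above. For all points near $p$, the monodromy is the product of the transition matrices between successive parallel frames, and these matrices are functions on a neighbourhood of $p$.

The definition involves no choices, so it is invariant under isomorphisms. It commutes with base change because parallel frames pull back to parallel frames. Thus $Z_V\in C^\infty(\mathfrak K(\mathfrak X))$.

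On $(S\times\mathbb R^{1|1})/\mathbb Zl$, evaluation at $0$ identifies the monodromy with the transport $s(0)\mapsto s(l)$. So $Z_V$ has the values prescribed in §2.

### Step 4. The reduction of $Z_V$

On the cover $S\times\mathbb R^{1|1}$ of $K(g,y)$, the section $k=1$ identifies the pullback of $V$ with $y^*V$. In $(f^*V)/G$ we have
$$(t+1,\theta,1;v)\sim(t+1,\theta,g;vg)\sim(t,\theta,1;vg).$$
So the fibre at $t=1$ is glued to the fibre at $t=0$ by the endomorphism $g$.

Locally on $X^g$, write $\nabla=d+A$ with $A=\sum_iA_i\,dx^i$, and write $y=x+\theta\xi$. Since $Dy^i=\xi^i$, formula (4), applied to the entries of $A$ with $\eta=\theta$, gives
$$\nabla_D=D+\sum_iA_i(x+\theta\xi)\,\xi^i=D+A+\theta\,dA,$$
where forms are evaluated at $(x,\xi)$.

Thus $b+a^2=dA+A^2=F$, which does not depend on $t$. By (5), $(1-\theta A)e^{tF}$ is a parallel frame, so transport from $(0,0)$ to $(1,0)$ is $e^F$. Composing with the gluing map gives
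$$\operatorname{red}(Z_V)\big|_{X^g}=\operatorname{tr}(g\,e^F).$$

The connection is invariant, so it preserves each $V_\lambda$. This form therefore equals $\sum_\lambda\lambda\operatorname{tr}\big(e^F|_{V_\lambda}\big)$, which represents $\sum_\lambda\lambda\operatorname{ch}(V_\lambda)$. Hence the diagram commutes.

### Step 5. Concordance

Every class in $H^{\rm ev}_G(\hat X;\mathbb C)=H^{\rm ev}(\hat X;\mathbb C)^G$ has a closed, even, invariant representative, by averaging. It remains to show that two such forms $\omega_0,\omega_1$ are concordant exactly when they are cohomologous.

By Step 1 applied to $X\times\mathbb R$, a concordance is a closed, even, invariant form on $\hat X\times\mathbb R$ that equals $\omega_0$ over $(-\infty,0)$ and $\omega_1$ over $(1,\infty)$. If one exists, then $[\omega_0]=[\omega_1]$ by homotopy invariance.

Conversely, suppose $\omega_1-\omega_0=d\beta$ with $\beta$ odd. By averaging, take $\beta$ invariant. Choose a smooth function $\chi$ on $\mathbb R$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $\omega_0+d(\chi\beta)$ is a concordance. This completes the proof. ∎

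## 4. Comparison with the pull–push definition

In [S1, §3], reduction is specified by $\mathcal P^*\operatorname{red}(z)=\mathcal Q^*\mathcal R^*z$ for a diagram
$$\mathfrak B(\Lambda\mathfrak X)\xleftarrow{\ \mathcal P\ }\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)\xrightarrow{\ \mathcal Q\ }\mathfrak B^{\mathbb R/\!/\mathbb Z}(\Lambda\mathfrak X)\xrightarrow{\ \mathcal R\ }\mathfrak K(\mathfrak X).$$
An object of $\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)$ is an object of $\mathfrak B(\Lambda\mathfrak X)$ together with a circle bundle and a fibrewise connection whose curvature is that of $dt-\theta\,d\theta$. The map $\mathcal P$ forgets the circle bundle.

Two such connections differ by a closed, hence exact, fibrewise 1-form on $\mathbb R^{0|1}$. So every object is locally isomorphic to some $B(g,y)$ equipped with the trivial circle bundle and the connection $dt-\theta\,d\theta$.

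On this object, $\mathcal Q$ pulls the map to $\Lambda\mathfrak X$ back to $S\times\mathbb R^{1|1}$ and glues it along $t\mapsto t+1$ using $\alpha$. Then $\mathcal R$ keeps only the resulting supercircle and its map to $\mathfrak X$. The outcome is $K(g,y)$, so the defining equation of [S1] is exactly (2).

**Remark.** The isomorphisms of mapping tori cannot in general be chosen functorially. Let $X$ and $S$ be points, let $G=\mathbb Z/2$, and let $g\ne1$. A half-turn of the circle bundle is an automorphism of order 2 in $\mathfrak B^{\mathbb T}(\Lambda\mathfrak X)$. But $K(g,y)$ carries the connected double cover, and both lifts of the half-turn to that cover have order 4. No functor can send the half-turn to either lift.

Accordingly, the prescription for $\mathcal Q$ on morphisms in [S1, §3.3] does depend on the lift to the universal cover chosen there, through a power of $\alpha$. The theorem is unaffected, since Step 2 needs only the existence of an isomorphism.

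## References

[BC] P. Baum and A. Connes, *Chern character for discrete groups*, in A Fête of Topology, Academic Press, 1988.

[B1] D. Berwick-Evans, *Twisted equivariant differential K-theory from gauged supersymmetric mechanics*, arXiv:1510.07893.

[B2] D. Berwick-Evans, *Equivariant elliptic cohomology, gauged sigma models, and discrete torsion*, arXiv:1410.5500.

[B3] D. Berwick-Evans, *Chern characters for supersymmetric field theories*, arXiv:2010.03663.

[BH] D. Berwick-Evans and F. Han, *The equivariant Chern character as super holonomy on loop stacks*, arXiv:1610.02362.

[DM] P. Deligne and J. Morgan, *Notes on supersymmetry (following Joseph Bernstein)*, in Quantum Fields and Strings: A Course for Mathematicians, Vol. 1, Amer. Math. Soc., 1999.

[D1] F. Dumitrescu, *Superconnections and parallel transport*, Pacific J. Math. 236 (2008); arXiv:0711.2766.

[D2] F. Dumitrescu, *A geometric view of the Chern character*, arXiv:1202.2719.

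[H] F. Han, *Supersymmetric QFT, super loop spaces and Bismut–Chern character*, arXiv:0711.3862.

[HKST] H. Hohnhold, M. Kreck, S. Stolz and P. Teichner, *Differential forms and 0-dimensional supersymmetric field theories*, Quantum Topol. 2 (2011), 1–41.

[S1] A. Stoffel, *Dimensional reduction and the equivariant Chern character*, Algebr. Geom. Topol. 19 (2019), 109–150; arXiv:1703.00314. Citations refer to the arXiv text.

[S2] A. Stoffel, *Supersymmetric field theories from twisted vector bundles*, arXiv:1801.03016.
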